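\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Newton polytopes and irreducibility of Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the factorization of Jack polynomials in four or more variables for every positive parameter $\al\neq1$. Apart from a power of the product of the variables, such a polynomial is constant or irreducible over the complex numbers. In particular this holds for zonal polynomials. We deduce that products of Jack polynomials factor uniquely, and we prove the latter also in three variables. Finally the irreducibility theorem is extended to the Heckman--Opdam polynomials of simply laced root systems of rank at least three.
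\end{abstract}
\maketitle

\section{Introduction}

The Jack polynomials $P_\la(x_1,\dots,x_n;\al)$ are the symmetric eigenfunctions of the Sutherland operator. For $\al=2,1,\frac12$ they give the spherical polynomials of real, complex and quaternionic matrices \cite{M,S}. A basic algebraic problem is to decide how they factor. Since $(x_1\cdots x_n)^{\la_n}$ always splits off, one may assume $\la_n=0$.

For the Schur polynomials, where $\al=1$, the answer is due to Dvornicich and Zannier \cite{DZ} and to Rajan \cite{R2}. Let $n\geq3$ and let $e$ be the greatest common divisor of the numbers $\la_i+n-i$. Then $s_\la$ is the product of $\prod_{i<j}(x_i^e-x_j^e)/(x_i-x_j)$ and a polynomial which is constant or irreducible. The proofs use the expression of $s_\la$ as a quotient of alternants, which is not available for other $\al$. When $e=1$, specialization gives irreducibility outside an unspecified finite set of parameters depending on $\la$. This decides nothing for a prescribed $\al$. As far as we know, the problem was open for each positive $\al\neq1$, including the zonal case.

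In this paper we solve it in four or more variables. We prove in Theorem \ref{T:main} that \emph{if $\al>0$, $\al\neq1$, $n\geq4$, and $\la$ is a nonzero partition with $\la_n=0$, then $P_\la(x_1,\dots,x_n;\al)$ is irreducible over $\C$.} No arithmetic condition on $\la$ is needed.

A factorization of $P_\la$ restricts to every face of its Newton polytope, and it divides the zeros of the Gegenbauer polynomials on the edges into two classes. We compute the first term of $P_\la$ transverse to a facet. This term must lie in the ideal generated by the two restricted factors, and we show that this is impossible unless one class is empty. The use of Newton polytopes in factorization goes back to Ostrowski (see \cite{G}). Induction on leading terms is used for characters in \cite{R2}, and residue conditions for lifting a factorization from the boundary appear in \cite{W}. What is particular to Jack polynomials is that the obstructions can be evaluated as products, which vanish for positive $\al$ only at $\al=1$.

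Our second result concerns products. Rajan \cite{R1} proved that a tensor product of irreducible representations of a simple Lie algebra determines its nontrivial factors. We obtain the same statement for products of Jack polynomials in $n\geq3$ variables. Our third result extends irreducibility to the Heckman--Opdam polynomials of types $D$ and $E$. We do not settle irreducibility in three variables when the three parts of $\la$ are distinct.

Section 2 contains the notation, the expansion along a facet, and the coloring of the edges. Section 3 gives a criterion which excludes certain factorizations in three variables. In Section 4 we prove the main theorem and its consequences.

\section{Jack polynomials and their faces}

Throughout we put $k=1/\al$ and assume
\[
k>0,\qquad k\neq1.
\]
A \emph{signature} is a weakly decreasing sequence $\la\in\mathbb Z^n$. We write
\[
d_i=\la_i-\la_{i+1},\qquad \ell_i=\la_i-ki,
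\]
and denote by $\Pi_\la$ the convex hull of the permutations of $\la$. The unit vectors are $\ep_i$. A \emph{monomial} means a unit of $\C[x_1^{\pm1},\dots,x_n^{\pm1}]$. Let $\theta_i=x_i\,\partial/\partial x_i$ and $\partial=\sum_i\partial/\partial x_i$, and set
\[
L=\sum_i\theta_i^2+k\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\theta_i-\theta_j),\qquad
E(\gamma)=\sum_i\gamma_i\bigl(\gamma_i+k(n+1-2i)\bigr).
\]
The Euclidean norm on $\Pi_\la$ is maximal at $\la$, and the linear part of $E$ is maximal only there. Hence
\begin{equation}\label{E:gap}
E(\gamma)<E(\la)\qquad\text{for }\gamma\in\Pi_\la\setminus\{\la\}.
\end{equation}
The Jack polynomial $P_\la$ is the unique symmetric Laurent polynomial which has exponents in $\Pi_\la$, has coefficient $1$ at $x^\la$, and satisfies $LP_\la=E(\la)P_\la$ \cite{M,S}. Uniqueness gives
\begin{equation}\label{E:inv}
P_{\la+(1^n)}=x_1\cdots x_nP_\la,\qquad
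P_\la(x_1^{-1},\dots,x_n^{-1})=P_{(-\la_n,\dots,-\la_1)}(x).
\end{equation}
Thus, up to a monomial, inverting the variables replaces a partition by its complement in a rectangle. We recall three further facts.

\begin{lemma}[\cite{M,S}]\label{L:known}
\leavevmode
\begin{enumerate}
\item[(a)] One has $(\sum_ix_i^{-1})P_\la=\sum_iX_i$ and $(\sum_ix_i)P_\la=\sum_jY_j$. Here $X_i$ is a positive multiple of $P_{\la-\ep_i}$ if $\la-\ep_i$ is a signature, and is zero otherwise. The same holds for $Y_j$ and $\la+\ep_j$.
\item[(b)] The coefficient of $z^a$ in $\prod_i(1-x_iz)^{-k}$ is a positive multiple of $P_{(a,0,\dots,0)}$.
\item[(c)] $P_{(a,0)}(e^{i\phi},e^{-i\phi})$ is a positive multiple of the Gegenbauer polynomial $C_a^k(\cos\phi)$.
\end{enumerate}
\end{lemma}

We call the $X_i$ and $Y_j$ the \emph{Pieri components} of $P_\la$. The zeros of $C_a^k$ are simple, lie in $(-1,1)$, and strictly interlace those of $C_{a+1}^k$ \cite[\S3.3]{Sz}. So $P_{(a,0)}(1,u)$ has $a$ simple roots $r$, all with
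\begin{equation}\label{E:roots}
|r|=1,\qquad r\neq1,
\end{equation}
and $P_{(a,0)}$ is coprime to $P_{(a+1,0)}$.

A direct computation gives the commutators
\begin{align*}
\Bigl[L,\sum_i x_i^{-1}\Bigr]&=-2\partial+(1+k(n-1))\sum_i x_i^{-1},\\
\Bigl[L,\sum_i x_i\Bigr]&=2\sum_i x_i\theta_i+(1+k(n-1))\sum_i x_i.
\end{align*}
Applying them to $P_\la$ we obtain
\begin{equation}\label{E:der}
\partial P_\la=\sum_i(\la_i+k(n-i))X_i,\qquad
\sum_ix_i\theta_iP_\la=\sum_j(\la_j-k(j-1))Y_j.
\end{equation}

\subsection{Expansion along a facet}
Let $n=p+q$ with $p,q\geq1$. Write $\la=(\mu,\nu)$ with $\mu\in\mathbb Z^p$, and split the variables as $x=(x_1,\dots,x_p)$ and $y=(y_1,\dots,y_q)$. Then $P_\la=P^{(0)}+P^{(1)}+\cdots$, where $P^{(m)}$ is homogeneous of degree $|\nu|+m$ in $y$. Put
\[
\rho(z)=k\,\frac{z-k}{z-1}=k-\frac{k(k-1)}{z-1}.
\]

\begin{lemma}\label{L:facet}
Let $X_i$ be the Pieri components of $P_\mu(x)$, and $Y_j$ those of $P_\nu(y)$. Then
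\[
P^{(0)}=P_\mu(x)P_\nu(y),\qquad
P^{(1)}=\sum_{i,j}\rho(\ell_i-\ell_{p+j})\,X_iY_j,
\]
where the sum is over the pairs with $X_iY_j\neq0$.
\end{lemma}

\begin{proof}
Each $P^{(m)}$ is symmetric in $x$ and in $y$, with exponents in $\Pi_\la$. By triangularity it is a combination of products $P_{\tilde\mu}(x)P_{\tilde\nu}(y)$ with $\gamma=(\tilde\mu,\tilde\nu)\in\Pi_\la$. Expand $L=L^{(0)}+L^{(1)}+\cdots$ in the ratios $y_j/x_i$. The operator $L^{(0)}$ multiplies such a product by $E(\gamma)$, so \eqref{E:gap} gives the formula for $P^{(0)}$.

Next, $L^{(1)}=2k\sum_{i,j}y_jx_i^{-1}(\theta_{x_i}-\theta_{y_j})$. By \eqref{E:der},
\[
\bigl(E(\la)-L^{(0)}\bigr)P^{(1)}=L^{(1)}P^{(0)}
=2k\sum_{i,j}(\ell_i-\ell_{p+j}-k)X_iY_j.
\]
The operator $E(\la)-L^{(0)}$ multiplies $X_iY_j$ by $2(\ell_i-\ell_{p+j}-1)$. This number is positive if $\la_i>\la_{p+j}$. If $\la_i=\la_{p+j}$ and $X_iY_j\neq0$, then $i=p$ and $j=1$, and the number is $2(k-1)\neq0$. This determines the coefficients of the $X_iY_j$. By \eqref{E:gap} no other product occurs.
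\end{proof}

\subsection{The coloring attached to a factorization}
A \emph{face} is an ordered partition $\pi=(I_1|\cdots|I_m)$ of $\{1,\dots,n\}$. Give the variables weights which are constant on each block and strictly decrease from block to block. Let $P_\pi$ be the part of $P=P_\la$ of largest weight. It depends only on $\pi$. By Lemma \ref{L:facet} it is the product of the Jack polynomials of the consecutive segments of $\la$ in the variables of the blocks.

Fix a factorization $P=FG$ into Laurent polynomials. Both factors are homogeneous. The polytope $\Pi_\la$ is the Minkowski sum of their Newton polytopes, and a face of a Minkowski sum determines the corresponding faces of the summands. So the parts $F_\pi,G_\pi$ of largest weight also depend only on $\pi$, and $P_\pi=F_\pi G_\pi$. If $\pi'$ refines $\pi$, then $F_{\pi'}$ is the part of $F_\pi$ of largest $\pi'$-weight. For $\pi=(1,\dots,p\,|\,p+1,\dots,n)$, the next term of the product $FG$ gives
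\begin{equation}\label{E:ideal}
P^{(1)}\in(F_\pi,G_\pi).
\end{equation}

\begin{definition}
An \emph{edge of type $i$} is a face $\pi$ whose $i$th block is a pair $\{s,t\}$ and whose other blocks are singletons. Then $P_\pi$ is a monomial times a product of $d_i$ distinct linear forms $x_t-rx_s$. We call these forms the \emph{points} of the edge. Each point divides exactly one of $F_\pi$ and $G_\pi$, and receives the \emph{color} $F$ or $G$ accordingly. The points of a face are the points of the edges which refine it. A face is \emph{pure} if all its points have the same color.
\end{definition}

\begin{lemma}\label{L:color}
$F_\pi$ is a monomial if and only if no point of $\pi$ has color $F$. Hence $\pi$ is pure if and only if $F_\pi$ or $G_\pi$ is a monomial.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that no point of $\pi$ has color $F$. Then $F_{\pi'}$ is a monomial for each edge $\pi'$ refining $\pi$. So two total orders which refine $\pi$ and differ by an adjacent transposition select the same term of $F$. These transpositions connect all total orders refining $\pi$, and every vertex of the Newton polytope of $F_\pi$ is selected by such an order. Thus this polytope has one vertex.
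\end{proof}

\section{Jack polynomials in three variables}

\subsection{Rectangular shapes}

\begin{lemma}\label{L:row}
For $a\geq1$, the polynomials $P_{(a,0,0)}$ and $P_{(a,a,0)}$ are irreducible.
\end{lemma}

\begin{proof}
By \eqref{E:inv} it suffices to treat the first. Let $H=\prod_{i=1}^3(1-x_iz)^{-k}=\sum_m g_mz^m$, and let $e_j$ be the elementary symmetric polynomials. Differentiating $H$ gives
\begin{gather*}
\partial g_a=(a-1+3k)g_{a-1},\qquad
\sum_ix_i\theta_ig_a=(a+1)g_{a+1}-ke_1g_a,\\
\sum_{j=0}^3(-1)^j(m-j+kj)\,e_j\,g_{m-j}=0.
\end{gather*}
Let $x\neq0$ be a singular point of $g_a=0$. The first two identities give $g_{a-1}=g_a=g_{a+1}=0$ at $x$. By the recurrence, $H$ is then a polynomial in $z$. This is impossible, because $H$ is unbounded near $z=1/x_i$ when $x_i\neq0$. So the projective plane curve $g_a=0$ is smooth, and hence irreducible.
\end{proof}

\subsection{Neighboring shapes along a coordinate line}
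Let $a\geq1$ and $b\geq0$, and put
\[
P=P_{(a+b,b,0)},\qquad s=a+b+2k,\qquad t=b+k.
\]
For a polynomial $H$ in $x_1,x_2,x_3$ we write $H=H_0+x_3H_1+\cdots$. In the rest of this section $\partial=\partial/\partial x_1+\partial/\partial x_2$. The sign $\equiv$ means equality at all points $(x_1,x_2)=(1,r)$ with $P_{(a,0)}(1,r)=0$.

Let $X_i=\psi_iP_{(a+b,b)-\ep_i}$, $i=1,2$, be the Pieri components of $P_0=P_{(a+b,b)}$. By \eqref{E:der},
\begin{equation}\label{E:X}
X_1\equiv-X_2\equiv\frac{\partial P_0}{s-t}.
\end{equation}
Lemma \ref{L:facet} therefore gives
\begin{equation}\label{E:slope}
P_1=\rho(s)X_1+\rho(t)X_2\equiv c\,\partial P_0,\qquad
c=\frac{k(k-1)}{(s-1)(t-1)}.
\end{equation}

Now assume $b\geq1$ and define
\begin{align*}
Q^+&=P_{(a+b-1,b-1,0)}, & h^+&=(x_1x_2)^{-1},\\
Q^-&=\psi_1P_{(a+b-1,b,0)}+\psi_2P_{(a+b,b-1,0)}, & h^-&=x_1^{-1}+x_2^{-1}.
\end{align*}

\begin{lemma}\label{L:kappa}
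Let $(Q,h)$ be $(Q^+,h^+)$ or $(Q^-,h^-)$. Then $Q_0=hP_0$ and
\[
Q_1-hP_1\equiv\kappa\,h\,\partial P_0,\qquad
\kappa=\frac{k(k-1)(s+t-3)}{(s-1)(s-2)(t-1)(t-2)}\neq0.
\]
\end{lemma}

\begin{proof}
The numbers $s-2$, $t-1$ and $s+t-3$ are positive. The number $t-2$ is positive or equal to $k-1$. So $\kappa$ is defined and nonzero. The identity $Q_0=hP_0$ follows from \eqref{E:inv} and Lemma \ref{L:known}(a).

For $Q^+$, formula \eqref{E:slope} with $b-1$ in place of $b$ gives
\[
Q_1\equiv\frac{k(k-1)}{(s-2)(t-2)}\,h\,\partial P_0.
\]
Subtracting $hP_1$ proves the claim.

For $Q^-$, apply Lemma \ref{L:facet} to each of its two terms. In the Pieri expansion of $hX_i$, one component is a multiple of $P_0/(x_1x_2)$ and so is $\equiv0$. The other component, which may be zero, is therefore $\equiv hX_i$. It enters with the coefficient $\rho(s-1)$ if $i=1$, and $\rho(t-1)$ if $i=2$. Since $\rho(z-1)-\rho(z)=-k(k-1)/((z-1)(z-2))$, we get
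\[
Q_1-hP_1\equiv k(k-1)\Bigl(\frac1{(t-1)(t-2)}-\frac1{(s-1)(s-2)}\Bigr)hX_1.
\]
Now use \eqref{E:X} and $(s-1)(s-2)-(t-1)(t-2)=(s-t)(s+t-3)$.
\end{proof}

\begin{example}
For $a=b=1$ we have $Q^+=x_1+x_2+x_3$ and
\[
P=(x_1+x_2)(x_1+x_3)(x_2+x_3)+\frac{2(k-1)}{2k+1}\,x_1x_2x_3.
\]
Evaluation at $(1,-1)$ gives $c=(k-1)/(2k+1)$ and $\kappa=3/(4k+2)$, in agreement with the formulas above.
\end{example}

\subsection{An obstruction to factorization}
Let $v_1,v_2,v_3$ be the coordinate points of $\mathbb P^2$, with $v_1=(1:0:0)$.

\begin{proposition}\label{P:three}
Let $a,b\geq1$ and $P_{(a+b,b,0)}=FG$, where $F$ and $G$ are polynomials which have no common zero among $v_1,v_2,v_3$. Suppose that $Q^+$ or $Q^-$ lies in the ideal generated by $F$ and $G$ in the ring of Laurent polynomials. Then $F$ or $G$ is constant.
\end{proposition}

\begin{proof}
Suppose that neither is constant. Let $(Q,h)$ be the pair for which $Q$ lies in the ideal. Put $j=2$ for $Q^+$ and $j=1$ for $Q^-$, so that $\deg Q=\deg P-j$. Since $P$ and $Q$ are symmetric, what we prove for the line $x_3=0$ holds for each coordinate line.

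As $b\geq1$, each $v_i$ lies on exactly one of the curves $F=0$ and $G=0$. The other zeros of $P_0$ are simple. So $F$, $G$ and $x_1x_2x_3$ have no common projective zero, and hence they form a regular sequence. It follows that
\[
Q=UG+VF
\]
with homogeneous polynomials $U,V$ of degrees $\deg F-j$ and $\deg G-j$. Here a polynomial of negative degree is zero. On the line $x_3=0$ we obtain
\begin{equation}\label{E:pf}
h=\frac{U_0}{F_0}+\frac{V_0}{G_0}.
\end{equation}
The binary forms $F_0$ and $G_0$ are coprime, and $h$ has simple poles at $v_1,v_2$ and no others. Thus $U_0/F_0$ has simple poles at those of $v_1,v_2$ which lie on $F=0$, and no other poles. The same holds for $V_0/G_0$ and $G=0$. Note that a nonzero homogeneous rational function of degree $-j$ has at least $j$ poles on $\mathbb P^1$, counted with multiplicity.

We first show that $v_1,v_2,v_3$ lie on the same factor. Otherwise we may assume that $v_2$ lies on $F=0$ and that $v_1,v_3$ lie on $G=0$. If $j=2$, each fraction in \eqref{E:pf} has just one simple pole, which is impossible. If $j=1$, then $U_0/F_0-x_1^{-1}=x_2^{-1}-V_0/G_0$ has no pole, so $U/F=x_1^{-1}$ on $x_3=0$. On the line $x_2=0$ the function $U/F$ has no pole, so it is zero there. These two statements conflict at $v_1$, where $F\neq0$.

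We may therefore assume that $F$ vanishes at no $v_i$. Let $m=\deg F$. Now $U/F$ has no pole on any coordinate line, so it vanishes on each of them. Hence
\[
U=x_1x_2x_3W,\qquad \deg W=m-j-3,\qquad V_0=hG_0.
\]
The polynomial $f(u)=F_0(1,u)$ has degree $m$. Its roots are simple and are roots of $P_{(a,0)}(1,u)$. At each root $r$ we have $G_0(1,r)\neq0$, and Euler's identity gives $(\partial F_0)(1,r)=(1-r)f'(r)$. Take the coefficient of $x_3$ in
\[
Q-hP=UG+(V-hG)F
\]
and evaluate it at $(1,r)$. By Lemma \ref{L:kappa},
\[
r\,W_0(1,r)=\kappa\,h(1,r)(1-r)f'(r).
\]
The polynomial $u^2W_0(1,u)$ is zero or has degree at most $m-2$. So the residues of $u^2W_0(1,u)/f(u)$ add up to zero. Since $\kappa\neq0$, this says
\[
\sum_{f(r)=0}(1-r)=0\quad\text{if }j=2,\qquad
\sum_{f(r)=0}(1-r^2)=0\quad\text{if }j=1.
\]
Take real parts and use \eqref{E:roots}. The first equation is impossible. The second forces $m=1$ and $r=-1$. The same holds on the other two lines, so $F$ is a multiple of $x_1+x_2+x_3$. Evaluating \eqref{E:slope} at $(1,-1)$ then gives $2c=1$. But $(s-1)(t-1)\geq(2k+1)k>2k(k-1)$, a contradiction.
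\end{proof}

\section{Irreducibility and unique factorization}

\subsection{Two families of pure faces}
Let $n\geq4$, and fix a factorization $P_\la=FG$ into Laurent polynomials.

\begin{lemma}\label{L:cross}
Suppose that $d_1>0$, $d_{n-1}>0$, and $d_i=0$ for $2\leq i\leq n-3$. Then every face $(I_1|I_2)$ with $|I_2|=2$ is pure.
\end{lemma}

\begin{proof}
Let $p=n-2$. After permuting the variables and shifting $\la$, we may assume that the face is $\pi=(1,\dots,p\,|\,n-1,n)$ and that $P_\pi=P_\mu(x)P_\nu(y)$ with $\mu=(a,0,\dots,0)$, $a\geq1$. Neither $P_\mu$ nor $P_\nu$ is a monomial. Suppose that $\pi$ is not pure. After exchanging $F$ and $G$ if necessary, some prime factor $H$ of $P_\mu$ divides $F_\pi$, and some prime factor $K$ of $P_\nu$ divides $G_\pi$.

Among the Pieri components $X_i$ of $P_\mu$, only $X_1$ and $X_p$ are nonzero. The homogeneous polynomials $P_\mu$ and $X_1$ are coprime, since their restrictions to the variables $x_1,x_2$ are coprime. So we can choose $x\in(\C^*)^p$ with $H(x)=0$ and $X_1(x)\neq0$. Choose $y\in(\C^*)^2$ with $K(y)=0$. Then $Y_1(y)\neq0$, because $P_\nu$ and $P_{\nu+\ep_1}$ have no common zero in the torus.

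At $(x,y)$ we have $X_p=-X_1$ and $Y_2=-Y_1$. Put $z=\ell_p-\ell_{n-1}-1$, $u=\ell_1-\ell_p$ and $v=\ell_{n-1}-\ell_n$. Lemma \ref{L:facet} gives
\begin{align*}
P^{(1)}(x,y)&=k(k-1)\Bigl(\frac1z-\frac1{z+u}-\frac1{z+v}+\frac1{z+u+v}\Bigr)X_1Y_1\\
&=\frac{k(k-1)\,uv\,(2z+u+v)}{z(z+u)(z+v)(z+u+v)}\,X_1Y_1.
\end{align*}
Here $z=d_p+k-1\neq0$ and $u,v\geq1+k$, so this value is nonzero. It is zero by \eqref{E:ideal}, a contradiction.
\end{proof}

\begin{lemma}\label{L:four}
If $n=4$, then every face with two blocks, of sizes $3$ and $1$ in either order, is pure.
\end{lemma}

\begin{proof}
By \eqref{E:inv} and symmetry it suffices to treat $\pi=(123|4)$ with $\la_3=0$. Let $a=d_1$, $b=d_2$ and $\mu=(a+b,b,0)$. If $ab=0$, then $\pi$ is pure by Lemma \ref{L:row}. So let $a,b\geq1$.

Removing monomials from $F_\pi$ and $G_\pi$, we get $P_\mu=F'G'$ with polynomials $F',G'$ in $x_1,x_2,x_3$. Let $I$ be the ideal they generate in the Laurent ring, and let $X_1,X_2,X_3$ be the Pieri components of $P_\mu$. The ideal $I$ contains $P_\mu$ and its first derivatives. By \eqref{E:der}, \eqref{E:ideal} and Lemma \ref{L:facet}, it therefore contains
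\[
\sum_iX_i,\qquad \sum_i\ell_iX_i,\qquad \sum_i\frac{X_i}{\ell_i-\ell_4-1}.
\]
The three coefficient vectors are linearly independent. Indeed, a dependence would give a nonzero polynomial of degree at most $2$ vanishing at $\ell_1,\ell_2,\ell_3$. Hence
\begin{equation}\label{E:all}
P_{\mu-\ep_i}\in I\qquad(i=1,2,3).
\end{equation}

We need one observation. The part of $P_\mu$ of highest degree in $x_1$ is $x_1^{a+b}P_{(b,0)}(x_2,x_3)$, which is divisible by neither $x_2$ nor $x_3$. So if the edge $(1|23)$ is pure, the corresponding part of $F'$ or of $G'$ is a multiple of a power of $x_1$. That factor does not vanish at $v_1$. The same applies to $v_2$ and $v_3$.

Suppose that $d_3=0$. The face $(1|234)$ is pure by Lemma \ref{L:row}, and so is its edge $(1|23|4)$. The same holds after permuting $1,2,3$. By the observation, $F'$ and $G'$ have no common zero among the $v_i$. By \eqref{E:all} we have $Q^-\in I$. Proposition \ref{P:three} now shows that $\pi$ is pure.

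Suppose that $d_3>0$. By Lemma \ref{L:cross} the face $(12|34)$ is pure, and so is its edge $(12|3|4)$. Again we may permute $1,2,3$. Invert $x_1,x_2,x_3$ and clear denominators. This turns $P_\mu$ into $P_{(a+b,a,0)}$ and the edge $(12|3)$ into $(3|12)$, so the observation applies to the new factors. It turns $P_{\mu-\ep_1}$ into $P_{(a+b-1,a-1,0)}$, which is the polynomial $Q^+$ of the new shape. By \eqref{E:all} and Proposition \ref{P:three}, the face $\pi$ is again pure.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{T:main}
Let $\al>0$, $\al\neq1$ and $n\geq4$. For every signature with $\la_1>\la_n$, the Jack polynomial $P_\la$ is irreducible in $\C[x_1^{\pm1},\dots,x_n^{\pm1}]$. If moreover $\la_n=0$, it is irreducible in $\C[x_1,\dots,x_n]$.
\end{theorem}

\begin{proof}
If $\la_n=0$, then no variable divides $P_\la$, so the second statement follows from the first. We prove the first by induction on $n$. Let $P_\la=FG$. By Lemma \ref{L:color} we must show that all points have one color.

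Let $T_i$ be the face with two blocks whose first block is $\{i\}$, and $B_j$ the face with two blocks whose last block is $\{j\}$. These faces are pure, by Lemma \ref{L:four} if $n=4$ and by the induction hypothesis if $n>4$. Every edge refines one of them.

Suppose that $d_m>0$ for some $2\leq m\leq n-2$. For $i\neq j$, an edge of type $m$ which begins with $i$ and ends with $j$ refines both $T_i$ and $B_j$. So these two faces have the same color. The graph joining $T_i$ to $B_j$ for $i\neq j$ is connected, and we are done.

Otherwise only edges of types $1$ and $n-1$ have points. Assume $d_1>0$. Given $j\neq j'$, choose a face $\pi=(\{s,t\}|\cdots|\{j,j'\})$ whose middle blocks are singletons. A linear factor $x_t-rx_s$ of $P_\pi$ divides $F_\pi$ or $G_\pi$. It therefore has the same color on the two edges obtained by splitting the last block. Thus $B_j$ and $B_{j'}$ have the same color, and all points on edges of type $1$ have one color. By inversion the same holds for type $n-1$. If both types have points, their colors agree by Lemma \ref{L:cross}.
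\end{proof}

\begin{example}
For $\la=(n-1,\dots,1,0)$ and $\al=1$ we have $P_\la=\prod_{i<j}(x_i+x_j)$. For $n\geq4$ this polynomial becomes irreducible at every other positive $\al$.
\end{example}

\begin{remark}
Under the hypotheses of Theorem \ref{T:main} with $\la_n=0$, every polynomial whose top homogeneous part is $P_\la$ is irreducible. This includes the shifted Jack polynomials and the multivariate Hermite, Laguerre and Jacobi polynomials. Restriction to diagonal matrices shows that the zonal polynomial of such a shape is irreducible in the entries of a symmetric matrix. Taking $n$ large shows that, for $\al>0$ and $\al\neq1$, every Jack symmetric function of positive degree is irreducible in the ring of symmetric functions.
\end{remark}

The next statement is the analogue of the strong irreducibility proved for Schur polynomials in \cite{R2}.

\begin{corollary}\label{C:strong}
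Under the hypotheses of Theorem \ref{T:main}, the Laurent polynomial $P_\la(x_1^N,\dots,x_n^N)$ is irreducible for every $N\geq1$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the group of $n$-tuples of $N$th roots of unity, acting by scaling the variables. Our polynomial is prime in the ring of $\Gamma$-invariants, so $\Gamma$ permutes its prime factors transitively. Since $\Gamma$ is abelian, these factors have a common stabilizer.

For a pair $\{s,t\}$, take an edge which has this block and has points. The corresponding part of $P_\la(x^N)$ is a monomial times a product of distinct linear forms in $x_s,x_t$. Each form belongs to exactly one prime factor, and that factor is simple. An element $\zeta\in\Gamma$ with $\zeta_s=\zeta_t$ fixes the form up to a scalar, so it lies in the stabilizer. As $\{s,t\}$ varies, these elements generate $\Gamma$. Hence there is only one prime factor.
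\end{proof}

\begin{corollary}\label{C:unique}
Let $\al>0$, $\al\neq1$ and $n\geq3$. Let $\la^1,\dots,\la^p$ and $\mu^1,\dots,\mu^q$ be nonzero partitions with fewer than $n$ parts. If $\prod_iP_{\la^i}$ and $\prod_jP_{\mu^j}$ are proportional as polynomials in $n$ variables, then the two lists agree up to order.
\end{corollary}

\begin{proof}
For $n\geq4$ this follows from Theorem \ref{T:main}. Let $n=3$. Suppose that a product $\prod_\la P_\la^{m_\la}$, with integer exponents not all zero, is a monomial. Let $a$ be the largest value of $d_1$ among the $\la$ with $m_\la\neq0$. Inverting the variables if necessary, we may assume $a\geq1$.

Let $r$ be the root of $P_{(a,0)}(1,u)$ which comes from the largest zero of $C_a^k$. By interlacing, the only factors vanishing at $(1:r:0)$ are those of shape $(a+b,b,0)$. Each of these curves is smooth there. By \eqref{E:slope} their tangents are distinct, since $\partial P_0\neq0$ at $(1,r)$ and $(a+b+2k-1)(b+k-1)$ strictly increases with the integer $b\geq0$. So they define distinct primes of the local ring of $\mathbb P^2$ at this point. Their exponents must then vanish, contrary to the choice of $a$.
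\end{proof}

\subsection{Simply laced root systems}
Let $R$ be an irreducible root system whose roots have squared length $2$. Denote its Weyl group by $\mathcal W$, its root lattice by $\mathcal Q$ and its weight lattice by $\mathcal P$. For a dominant weight $\la$, the Heckman--Opdam polynomial $P_\la^R\in\C[\mathcal P]$ is the $\mathcal W$-invariant eigenfunction of
\[
\Delta+k\sum_{\beta>0}\frac{1+e^{-\beta}}{1-e^{-\beta}}\,\partial_\beta
\]
of the form $e^\la+{}$lower terms \cite{HS}. Here $\Delta e^\gamma=(\gamma,\gamma)e^\gamma$ and $\partial_\beta e^\gamma=(\beta,\gamma)e^\gamma$. Up to normalization, these are the zonal spherical functions of a compact symmetric space with restricted root system $R$ and multiplicity $2k$, when such a space exists.

\begin{theorem}
Let $R$ be of type $A$, $D$ or $E$ and of rank at least $3$. If $k>0$, $k\neq1$ and $\la\neq0$, then $P_\la^R$ is irreducible in $\C[\mathcal P]$.
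\end{theorem}

\begin{proof}
First consider a factorization of $e^{-\la}P_\la^R$ in $\C[\mathcal Q]$. Faces are now indexed by the cosets $w\mathcal W_J$, where $J$ is a set of nodes of the Dynkin diagram. Edges are the faces with $|J|=1$.

Let $J$ be of type $A_m$. As in Lemma \ref{L:facet}, the leading part of the eigenvalue equation identifies the part of $P_\la^R$ on the face $\mathcal W_J$ with a monomial times a Jack polynomial in $m+1$ variables. The ratios $x_{i+1}/x_i$ correspond to the $e^{-\beta}$ for the simple roots $\beta$ in $J$. So points and colors are defined as before, and Lemma \ref{L:color} holds with simple reflections in place of adjacent transpositions. The simple roots form a basis of $\mathcal Q$. Hence by Theorem \ref{T:main} all faces $w\mathcal W_J$ are pure when $m\geq3$.

Any two nodes lie in such a set $J$. So for each $w$, the points on all the edges $w\mathcal W_{\{i\}}$ have a common color. Fix a node $i$ whose simple root is not orthogonal to $\la$. Taking $J\supset\{i,j\}$, we see that $w$ and $ws_j$ give the same color for every simple reflection $s_j$. Thus all points have one color, and $e^{-\la}P_\la^R$ is irreducible in $\C[\mathcal Q]$.

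The group $\operatorname{Hom}(\mathcal P/\mathcal Q,\C^*)$ therefore permutes its prime factors in $\C[\mathcal P]$ transitively. Each root $\beta$ has inner product $-1$ with some root, so it is primitive in $\mathcal P$. A point $1-re^{-\beta}$ thus remains prime in $\C[\mathcal P]$. It belongs to exactly one prime factor, which is simple. The group fixes the point and hence fixes this factor. So there is only one prime factor.
\end{proof}

\end{document}
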